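\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem*{Rk}{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\SSS}{\mathbf{S}^{d-1}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tT}{\widetilde{\Theta}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\cen}{cen}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Po}{Po}

\begin{document}

\title{The maximal number of facets and the maximal mean width\\ in a Poisson hyperplane tessellation}
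\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cells of a stationary Poisson hyperplane tessellation of $\RR^d$, $d\geq 2$, whose centroids lie in a cube of volume $\rho\to\infty$. For every well-spread directional distribution, the maximal number of facets is equivalent to $\frac{d-1}{2}\cdot\frac{\log\rho}{\log\log\rho}$, and it takes one of two consecutive values with probability tending to one. In the isotropic case the maximal mean width has a Gumbel limit, and this extends to a large class of anisotropic tessellations. For both maxima, the number of exceedances is asymptotically Poisson.
\end{abstract}

\section{Introduction}

The Poisson hyperplane tessellation is one of the basic models of stochastic geometry, see \cite[Chapter 10]{SW}. Its cells are convex polytopes. Unlike the cells of a Poisson-Voronoi tessellation, they are dependent at long range, since one hyperplane bounds cells which are arbitrarily far apart.

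The study of the extreme cells in a large window was started by Chenavier and Hemsley \cite{CH}, who treated the inradius for isotropic lines in the plane. Otto \cite{Otto} proved a Poisson limit theorem for the large cells of the isotropic tessellation in any dimension. His class of size functionals contains the inradius and the intrinsic volumes $V_j$ with $j\geq2$. For these functionals a large cell is known to be nearly round \cite{HS}.

This leaves out two basic characteristics: the number of facets, and the first intrinsic volume, which is a multiple of the mean width. Bonnet, Calka and Reitzner \cite{BCR} single them out as the cases which had resisted the methods developed for large cells. They bound the corresponding tails for the typical cell (see also \cite{HC} for the plane), and this gives upper bounds for the maxima in a window. To our knowledge the behaviour of these two maxima has remained open, even for isotropic lines in the plane. We determine it in every dimension.

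Let $X$ be the set of cells of a stationary Poisson hyperplane process in $\RR^d$, $d\geq2$, with intensity $1$ and directional distribution $\varphi$. As in \cite{BCR}, we call $\varphi$ \emph{well spread} if, on some spherical cap, it dominates a positive multiple of the spherical Lebesgue measure. Write $f(P)$ for the number of facets of a polytope $P$ and $\cen(P)$ for its centroid. With $\W_\rho=\rho^{1/d}[0,1]^d$, let
\[\Delta_\rho=\max\{f(P): P\in X,\ \cen(P)\in\W_\rho\},\]
where $\max\varnothing=0$.

\begin{Th}\label{Th:two}
Let $d\geq2$ and let $\varphi$ be well spread. There are deterministic integers $I_\rho$ such that, as $\rho\to\infty$,
\begin{enumerate}
\item[(i)] $\PP(\Delta_\rho\in\{I_\rho,I_\rho+1\})\to1$;
\item[(ii)] $I_\rho\sim\frac{d-1}{2}\cdot\frac{\log\rho}{\log\log\rho}$.
\end{enumerate}
\end{Th}

Theorem \ref{Th:two} comes from a sharper statement: the maximum is distributed asymptotically as if the cells were independent. Let $\lambda$ be the mean number of cells per unit volume, $Z$ the typical cell, and $q_k=\PP(f(Z)\geq k)$.

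\begin{Th}\label{Th:poisson}
Let $d\geq2$ and let $\varphi$ be well spread. If $\rho\to\infty$ and $\lambda\rho q_k\to\tau\in(0,\infty)$, then the number of cells with centroid in $\W_\rho$ and at least $k$ facets converges in distribution to a Poisson variable with mean $\tau$. Moreover,
\[\sup_{k\geq1}\left|\PP(\Delta_\rho<k)-e^{-\lambda\rho q_k}\right|\underset{\rho\to\infty}{\longrightarrow}0.\]
\end{Th}

It follows that one value is enough for some windows, and that two are needed for others.

\begin{Cor}\label{Cor:values}
Let $\varphi$ be well spread. There are sequences $\rho_k,\rho_k'\to\infty$ such that
\[\PP(\Delta_{\rho_k}=k)\to1,\qquad \PP(\Delta_{\rho'_k}=k-1)\to e^{-1},\qquad \PP(\Delta_{\rho'_k}=k)\to1-e^{-1}.\]
Furthermore, $\EE[\Delta_\rho]\sim\frac{d-1}{2}\cdot\frac{\log\rho}{\log\log\rho}$.
\end{Cor}

Our second maximum concerns the \emph{$\Phi$-content} $\Phi(P)$, the mean number of hyperplanes meeting a given convex set $P$. In the isotropic case it is half the mean width, and in the plane it is then the perimeter divided by $2\pi$. Let
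\[M_\rho=\max\{\Phi(P): P\in X,\ \cen(P)\in\W_\rho\}.\]

\begin{Th}\label{Th:gumbel}
Let $d\geq2$. Assume that $\varphi$ is well spread and gives mass zero to every great subsphere. There are deterministic numbers $a_\rho$ such that
\begin{enumerate}
\item[(i)] for every $t\in\RR$, the number of cells with centroid in $\W_\rho$ and $\Phi$-content larger than $a_\rho+t$ converges in distribution to a Poisson variable with mean $e^{-t}$, so that
\[\PP(M_\rho\leq a_\rho+t)\to\exp(-e^{-t});\]
\item[(ii)] $(a_\rho-\log\rho)/(\log\rho)^{\frac{d-1}{d+1}}$ stays between two positive constants for large $\rho$.
\end{enumerate}
\end{Th}

Both $I_\rho$ and $a_\rho$ are defined through the law of $Z$, and we have no closed formula for them.

The main idea comes from the work of Bonnet and Chenavier \cite{BC} on the maximal degree in a Poisson-Delaunay graph. They obtain two-point concentration in the plane, and concentration on a bounded number of values in higher dimensions. Their key step rules out clusters of high degrees. By planarity, among five nodes there are two with few common neighbours, and the remaining neighbours of the second node cost an additional superexponentially small factor \cite[Propositions 10 and 14]{BC}.

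We also split the facets of two cells into private and common ones, and we charge the private ones in the same way. Planarity is replaced by a drop in dimension: the hyperplanes which bound two different cells support a bounded number of convex sets of dimension at most $d-1$ (Lemma \ref{Le:common}). A common facet is therefore less likely than an ordinary one. This holds in every dimension and at every distance, so it also controls the long-range dependence. For the $\Phi$-content, two cells which are simultaneously large at little extra cost must both be flat, and flat convex sets have small metric entropy. No limit shape theorem is used.

Section \ref{sec:prelim} fixes the notation and states the results that we borrow. Section \ref{sec:inter} lists the intermediate results. The theorems and the corollary are deduced from them in Section \ref{sec:main}, and Section \ref{sec:tech} proves the intermediate results.

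\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{General notation}
We set
\[\alpha=\frac{2}{d-1},\qquad \kappa=\frac{1}{1+\alpha}=\frac{d-1}{d+1}.\]
The letters $c$ and $C$ stand for positive constants which depend on $d$ and $\varphi$ and may change from line to line. The closed ball with centre $x$ and radius $s$ is $B(x,s)$, and $B^d=B(0,1)$. Convex sets are non-empty and compact. The support function of a convex set $K$ is $h_K$, and its width in a direction $u\in\SSS$ is $h_K(u)+h_K(-u)$. We will use the inequality
\begin{equation}\label{eq:series}
\sum_{m\geq0}\frac{y^m}{(m!)^{1+\alpha}}\leq\Big(\sum_{m\geq0}\frac{y^{\kappa m}}{m!}\Big)^{1+\alpha}=\exp\big((1+\alpha)y^\kappa\big),\qquad y\geq0.
\end{equation}

\paragraph{Hyperplane tessellation}
From now on $\varphi$ is an even, well-spread probability measure on $\SSS$. We identify $(u,t)\in\SSS\times\RR$ with the half-space $\{x:\la x,u\ra\leq t\}$, and we put $\tT=\varphi(\dd u)\,\dd t$. The hyperplane process $\eta$ is the Poisson process with intensity measure $\Theta(\cdot)=\frac12\tT\{G:\partial G\in\cdot\}$. If $[K]$ is the set of hyperplanes meeting $K$, then
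\[\Phi(K)=\Theta([K])=\int h_K\,\dd\varphi,\qquad c\diam K\leq\Phi(K)\leq\diam K.\]
We fix $C_0\geq\sqrt d$ such that $\Phi(K)\leq2s$ implies $\diam K\leq C_0s$.

Polytopes have non-empty interior. The \emph{half-spaces of} a polytope $P$ are the $f(P)$ half-spaces which contain $P$ and whose boundaries contain a facet. The set of these boundaries, the \emph{facet hyperplanes}, is $\cF(P)$. Restrict $\tT^m/m!$ to the $m$-tuples whose intersection is a polytope with $m$ facets, take the image under intersection, and sum over $m$. This defines a measure $\mu$ on polytopes. Put $\Lambda(\dd P)=e^{-\Phi(P)}\mu(\dd P)$. The multivariate Mecke equation \cite[Theorem 4.4]{LP} gives, for measurable $g\geq0$,
\begin{equation}\label{eq:palm}
\EE\sum_{P\in X}g(P,\eta)=\int\EE\big[g(P,\eta^P)\big]\,\Lambda(\dd P),\qquad\text{where }\eta^P=(\eta\setminus[P])\cup\cF(P).
\end{equation}

\paragraph{Metric entropy}
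For a class $\cK$ of convex sets, let $n(\cK,\eps)$ be the least number of Borel functions on the unit sphere such that each $h_K$, $K\in\cK$, is uniformly within $\eps$ of one of them. Bronshtein \cite{Bro} proved that, for $j\geq2$, the convex subsets of $B^j$ admit an $\eps$-net for the Hausdorff distance of cardinality at most
\begin{equation}\label{eq:bro}
\exp\big(C_j\,\eps^{-(j-1)/2}\big),\qquad \eps>0.
\end{equation}
The Hausdorff distance is the uniform distance between support functions, so this also bounds $n(\cdot,\eps)$.

\subsection{The typical cell}
For a translation invariant measurable set $\cA$ of polytopes and a Borel set $D\subset\RR^d$,
\begin{equation}\label{eq:typical}
\Lambda\{P\in\cA:\cen(P)\in D\}=\lambda\,V_d(D)\,\PP(Z\in\cA).
\end{equation}
Write $p_k=\PP(f(Z)=k)$ and $\psi(a)=\PP(\Phi(Z)>a)$.

\begin{Prop}[Bonnet, Calka and Reitzner]\label{Prop:BCR}
The following statements hold.
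\begin{enumerate}
\item[(i)] $c^kk^{-\alpha k}\leq p_k\leq C^kk^{-\alpha k}$ for $k\geq d+1$.
\item[(ii)] $p_k\leq Ck^{-\alpha}p_{k-1}$ for large $k$.
\item[(iii)] Given $f(Z)=k$, the variable $\Phi(Z)$ has density $a^{k-d-1}e^{-a}/(k-d-1)!$ on $(0,\infty)$.
\item[(iv)] $\exp(-a+ca^\kappa)\leq\psi(a)\leq\exp(-a+Ca^\kappa)$ for large $a$.
\end{enumerate}
\end{Prop}

In \cite{BCR}, (i) is Theorems 1.1 and 1.2, (ii) is the recurrence relation of Section 4, (iii) is part of the Complementary Theorem, and (iv) is Theorem 1.4. From (i) and (ii) we get
\begin{equation}\label{eq:q}
q_k\sim p_k,\qquad \frac{q_{k+1}}{q_k}\to0,\qquad \log q_k=-\alpha k\log k+O(k).
\end{equation}

\subsection{The functions $\rho\mapsto I_\rho$ and $\rho\mapsto a_\rho$}
In the spirit of Anderson \cite{And}, we put, for $\rho\geq1$,
\[I_\rho=\max\{k\geq1:\rho\sqrt{q_kq_{k+1}}\geq1\}.\]
By Proposition \ref{Prop:BCR} (iii), $\psi$ is continuous and strictly decreasing on $[0,\infty)$. For $\rho>1/\lambda$ we can therefore define $a_\rho$ by $\lambda\rho\,\psi(a_\rho)=1$.

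\section{Intermediate results}\label{sec:inter}

\subsection{Technical results}

\begin{Le}\label{Le:tails}
\begin{enumerate}
\item[(i)] As $\rho\to\infty$, we have $I_\rho\sim\frac{d-1}{2}\cdot\frac{\log\rho}{\log\log\rho}$, $\rho q_{I_\rho}\to\infty$ and $\rho q_{I_\rho+2}\to0$.
\item[(ii)] For every $t\in\RR$, we have $\psi(a+t)/\psi(a)\to e^{-t}$ as $a\to\infty$.
\end{enumerate}
\end{Le}

\subsection{Families of supporting half-spaces}
A family of half-spaces \emph{$\eps$-supports} a convex set $K$ if $|t-h_K(u)|\leq\eps$ for each of its members $(u,t)$. When $\eps=0$ we say that it \emph{supports} $K$. For a class $\cK$ of convex sets, let $m!\,\omega_m(\cK,\eps)$ be the outer $\tT^m$-measure of the set of $m$-tuples which $\eps$-support some $K\in\cK$. We write $\omega_m(\cK)=\omega_m(\cK,0)$.

Let $B$ be a ball of radius $s$. We denote by $\cK_i(B)$ the class of its convex subsets of dimension at most $i$, and by $\cK^w(B)$ the class of its convex subsets of width at most $ws$ in some direction. For $1\leq i\leq d$, put
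\[b_i=\frac{d-i}{d-1}\in[0,1],\qquad\alpha_i=\alpha(1+b_i).\]
In particular $\alpha_d=\alpha$. The next lemma shows that it is costly to support a set of lower dimension, or a flat set.

\begin{Le}\label{Le:support}
Let $B$ be a ball of radius $s$.
\begin{enumerate}
\item[(i)] For $k\geq1$, $m\geq0$ and $1\leq i\leq d$, we have $\omega_m(\cK_i(B),sk^{-\alpha_i})\leq C^ke^{4s}k^{-\alpha_im}$.
\item[(ii)] $\sum_{m\geq0}\omega_m(\cK_d(B))\leq\exp(Cs^\kappa)$.
\item[(iii)] For every $\delta>0$ there are $w>0$ and $C_\delta$, independent of $B$, such that
\[\sum_{m\geq0}\omega_m(\cK^w(B))\leq C_\delta\exp(\delta s^\kappa).\]
\end{enumerate}
\end{Le}

The following deterministic fact takes over the role of planarity in \cite{BC}.

\begin{Le}\label{Le:common}
Let $P$ and $Q$ be polytopes with disjoint interiors, and let $D$ be a cube containing $P$. The half-spaces of $P$ whose boundaries belong to $\cF(Q)$ can be partitioned into at most $4d+1$ families, each of which supports a convex subset of $D$ of dimension at most $d-1$.
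\end{Le}

\subsection{Pairs of exceptional cells}
Two polytopes are \emph{$r$-linked} if they have a common facet hyperplane or if their centroids are at distance at most $r$. For a translation invariant set $\cA$ of polytopes, let $N(\cA,\rho)$ be the number of cells in $\cA$ with centroid in $\W_\rho$. Let $\Pi(\cA,\rho,r)$ be the expected number of ordered $r$-linked pairs of distinct such cells. We consider the sets
\[\cA_k=\{P:f(P)=k,\ \Phi(P)\leq2k\},\qquad \cA'_a=\{P:a<\Phi(P)\leq2a,\ f(P)\leq a\}.\]
The next two propositions are the core of the paper. In their statements and proofs, the constants may also depend on a fixed number $T>0$.

\begin{Prop}\label{Prop:pairsf}
If $1\leq\rho\leq T/q_k$, then
\[\Pi(\cA_k,\rho,0)\leq C^kk^{-\frac{\alpha k}{d(d-1)}}.\]
\end{Prop}

\begin{Prop}\label{Prop:pairsPhi}
Assume that $\varphi$ gives mass zero to every great subsphere. If $a\to\infty$ and $1\leq\rho\leq T/\psi(a)$, then $\Pi(\cA'_a,\rho,(C_0a)^2)\to0$.
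\end{Prop}

\subsection{A bound for the Poisson approximation}

\begin{Prop}\label{Prop:stein}
Let $\cA$ be a translation invariant measurable set of polytopes, each having diameter at most $L$ and at most $L$ facets. Let $r,b\geq0$ be such that $\Theta([P]\cap[Q])\leq b$ whenever $P,Q\in\cA$ and $\|\cen(P)-\cen(Q)\|>r$. Then, with $\tau=\EE N(\cA,\rho)$,
\[d_{TV}\big(N(\cA,\rho),\Po(\tau)\big)\leq\Pi(\cA,\rho,r)+C\tau^2e^bL^2\rho^{-1/d}.\]
\end{Prop}

To choose $b$ for the $\Phi$-content, put
\[\chi(t)=\sup_{z\in\SSS}\varphi\{u:|\la u,z\ra|\leq t\}.\]
If $\varphi$ gives mass zero to great subspheres, then $\chi(t)\to0$ as $t\to0$, by compactness of $\SSS$. Let $P$ and $Q$ have diameter at most $L$. A hyperplane with unit normal $u$ which meets both satisfies $|\la u,\cen(P)-\cen(Q)\ra|\leq2L$. Hence
\begin{equation}\label{eq:both}
\Theta([P]\cap[Q])\leq L\,\chi\Big(\frac{2L}{\|\cen(P)-\cen(Q)\|}\Big).
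\end{equation}

\section{Proofs of Theorems and Corollary}\label{sec:main}

\subsection{Proof of Theorem \ref{Th:poisson}}
Let $\rho\to\infty$ and $\lambda\rho q_k\to\tau\in(0,\infty)$. Then $k\to\infty$. By \eqref{eq:q} and Proposition \ref{Prop:BCR} (iii), we have $\PP(Z\in\cA_k)\sim q_k$. So \eqref{eq:typical} shows that $\EE N(\cA_k,\rho)\to\tau$. It also shows that, with probability tending to one, every cell with centroid in $\W_\rho$ and at least $k$ facets belongs to $\cA_k$.

We apply Proposition \ref{Prop:stein} with $L=C_0k$, $r=0$ and $b=2k$. The first term tends to $0$ by Proposition \ref{Prop:pairsf}. The second is at most $C^kk^{-\alpha k/d}$ by \eqref{eq:q}. This proves the Poisson convergence.

For the uniform statement, it is enough to consider sequences $(\rho,k)$ with $\rho\to\infty$ and $\lambda\rho q_k\to\tau\in[0,\infty]$, and to show that $\PP(\Delta_\rho<k)\to e^{-\tau}$. The case $0<\tau<\infty$ has just been done. The case $\tau=0$ follows from the first moment bound
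\begin{equation}\label{eq:first}
\PP(\Delta_\rho\geq k)\leq\lambda\rho q_k.
\end{equation}
If $\tau=\infty$, put $k'=\max(k,I_\rho)$. By Lemma \ref{Le:tails} (i), $k'\to\infty$ and $\rho q_{k'}\to\infty$. For fixed $T>0$, the number $\rho'=T/(\lambda q_{k'})$ tends to infinity and is eventually smaller than $\rho$. Thus
\[\PP(\Delta_\rho<k)\leq\PP(\Delta_{\rho'}<k')\to e^{-T},\]
and we let $T\to\infty$. \qed

\subsection{Proof of Theorem \ref{Th:two}}
By Theorem \ref{Th:poisson} and Lemma \ref{Le:tails} (i), $\PP(\Delta_\rho<I_\rho)\to0$ and $\PP(\Delta_\rho<I_\rho+2)\to1$. The order of $I_\rho$ is given by the same lemma. \qed

\begin{Rk}
Some assumption on $\varphi$ is needed. In $\RR^3$, give mass $1/2$ to the uniform distribution on the equator and mass $1/4$ to each pole. Every cell is then the product of an interval and a cell of an isotropic line tessellation. Theorem \ref{Th:two}, applied in a square of area $\rho^{2/3}$, gives $\Delta_\rho\sim\frac13\cdot\frac{\log\rho}{\log\log\rho}$ in probability. The constant for well-spread distributions in $\RR^3$ is $1$.
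\end{Rk}

\subsection{Proof of Corollary \ref{Cor:values}}
Take $\rho_k=(q_kq_{k+1})^{-1/2}$ and $\rho'_k=(\lambda q_k)^{-1}$. The three limits follow from Theorem \ref{Th:poisson}, because $q_{k+1}/q_k\to0$. For the expectation, \eqref{eq:first} gives
\[I_\rho\,\PP(\Delta_\rho\geq I_\rho)\leq\EE[\Delta_\rho]\leq I_\rho+1+\lambda\rho\sum_{k\geq I_\rho+2}q_k.\]
The last term is equivalent to $\lambda\rho q_{I_\rho+2}$, which tends to $0$. We conclude with Theorem \ref{Th:two}. \qed

\subsection{Proof of Theorem \ref{Th:gumbel}}
Assertion (ii) follows from the definition of $a_\rho$ and Proposition \ref{Prop:BCR} (iv).

For (i), let $a=a_\rho+t$. By Lemma \ref{Le:tails} (ii), $\lambda\rho\psi(a)\to e^{-t}$. Proposition \ref{Prop:BCR} (iv) and \eqref{eq:q} show that $\psi(2a)$ and $\PP(f(Z)>a)$ are both $o(\psi(a))$. Hence $\PP(Z\in\cA'_a)\sim\psi(a)$, and as before it suffices to study $N(\cA'_a,\rho)$.

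We apply Proposition \ref{Prop:stein} with $L=C_0a$ and $r=L^2$. By \eqref{eq:both} we may take $b=L\chi(2/L)=o(a)$. The first term tends to $0$ by Proposition \ref{Prop:pairsPhi}. Since $\rho=e^{a+o(a)}$, the second is $e^{-a/d+o(a)}$. \qed

\section{Proofs of technical results}\label{sec:tech}

\subsection{Proof of Lemma \ref{Le:tails}}
\textit{Proof of (i).} Write $I=I_\rho$, which tends to infinity. By definition,
\[\rho\sqrt{q_{I+1}q_{I+2}}<1\leq\rho\sqrt{q_Iq_{I+1}}.\]
Thus $\rho q_I\geq\sqrt{q_I/q_{I+1}}\to\infty$ and $\rho q_{I+2}\leq\sqrt{q_{I+2}/q_{I+1}}\to0$. By \eqref{eq:q}, the same two inequalities give $\log\rho=\alpha I\log I+O(I)$. Therefore $I\sim\log\rho/(\alpha\log\log\rho)$.

\smallskip\noindent\textit{Proof of (ii).} By Proposition \ref{Prop:BCR} (iii), $\Phi(Z)$ has density $e^{-a}F(a)$, where
\[F(a)=\sum_{j\geq0}p_{j+d+1}\frac{a^j}{j!}.\]
We have $p_{j+d+1}\leq C^{j+1}(j!)^{-\alpha}$, so \eqref{eq:series} gives $F(a)\leq C\exp(Ca^\kappa)$. The coefficients of $F$ are positive, so $F$ is increasing and $s\mapsto\log F(e^s)$ is convex. For $a\geq1$ it follows that
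\[0\leq\frac{aF'(a)}{F(a)}\leq\log F(ea)-\log F(a)\leq Ca^\kappa.\]
Since $\kappa<1$, we get $F(a+t)/F(a)\to1$. The ratio of the densities at $a+t$ and at $a$ thus tends to $e^{-t}$, and so does the ratio of the tails. \qed

\subsection{Proof of Lemma \ref{Le:support}}
Suppose that a tuple $\eps'$-supports some $K\in\cK$. Then one of $n(\cK,\eps)$ fixed functions $g$ satisfies $|t-g(u)|\leq\eps+\eps'$ for all the members $(u,t)$. Since $\varphi$ is a probability measure,
\begin{equation}\label{eq:count}
\omega_m(\cK,\eps')\leq n(\cK,\eps)\,\frac{(2\eps+2\eps')^m}{m!}.
\end{equation}
By translation and scaling, $n(\cK_i(B),\eps s)=n(\cK_i(B^d),\eps)$, and likewise for $\cK^w$.

\smallskip\noindent\textit{Proof of (i).} A member of $\cK_i(B^d)$ has the form $z+RK$, with $z\in B^d$, $R:\RR^i\to\RR^d$ a linear isometry, and $K\subset B^i$ convex. We discretize $z$ and $R$, and we apply \eqref{eq:bro} to $K$. When $i=1$ we discretize the two endpoints of $K$ instead. For $\eps\leq1$ this gives
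\[n(\cK_i(B^d),\eps)\leq(C/\eps)^C\exp\big(C\eps^{-(i-1)/2}\big).\]
Take $\eps=k^{-\alpha_i}$. As $\alpha_i(i-1)/2=(1+b_i)(1-b_i)\leq1$, the right-hand side is at most $C^k$. Now \eqref{eq:count} and $(4s)^m/m!\leq e^{4s}$ give (i).

\smallskip\noindent\textit{Proof of (ii).} For $m\geq1$, use \eqref{eq:bro} and \eqref{eq:count} with precision $sm^{-\alpha}$. Since $m^{-\alpha m}\leq(m!)^{-\alpha}$, we get $\omega_m(\cK_d(B))\leq(Cs)^m/(m!)^{1+\alpha}$. We conclude with \eqref{eq:series}.

\smallskip\noindent\textit{Proof of (iii).} We will show that, for $\gamma\in(0,1)$, $w=\gamma^3$ and all $\eps>0$,
\begin{equation}\label{eq:flat}
\log n(\cK^w(B^d),\eps)\leq C\gamma^{1/2}\eps^{-1/\alpha}+C_\gamma,
\end{equation}
where $C$ does not depend on $\gamma$. Granting this, take $\eps=(\gamma^{1/2}/m)^\alpha$ for $m\geq1$. Then \eqref{eq:count} gives
\[\omega_m(\cK^w(B))\leq e^{C_\gamma}\frac{(C\gamma^{\alpha/2}s)^m}{(m!)^{1+\alpha}}.\]
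For small $\gamma$, assertion (iii) follows from \eqref{eq:series}.

To prove \eqref{eq:flat} we use an affine form of \eqref{eq:bro}. Let $p\in\RR^d$, let $J$ be a symmetric invertible matrix, and let $U\subset\SSS$ satisfy $\|Ju\|\leq\sigma$ for all $u\in U$. For a convex set $K'\subset p+JB^d$ we have $h_{K'}(u)=\la p,u\ra+h_{J^{-1}(K'-p)}(Ju)$. Hence the support functions of all such sets can be approximated on $U$, within $\eps$, using at most
\begin{equation}\label{eq:affine}
\exp\big(C(\sigma/\eps)^{1/\alpha}\big)
\end{equation}
functions.

Let $K\in\cK^w(B^d)$. We choose a unit vector $e$ and a translation from finite sets which depend only on $\gamma$. After this choice we may assume that
\[K\subset\{x:\|\pi x\|\leq1,\ |\la x,e\ra|\leq2\gamma^3\},\]
where $\pi$ is the orthogonal projection onto $e^\perp$.

First consider $U_0=\{u\in\SSS:\|\pi u\|\leq\gamma\}$, and put $K_0=K$. Let $J_0$ have eigenvalue $2$ on $e^\perp$ and $4\gamma^3$ on $\RR e$. Then $K_0\subset J_0B^d$ and $\|J_0u\|\leq6\gamma$ on $U_0$.

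For $u\notin U_0$, put $v=\pi u/\|\pi u\|$ and choose $p\in K$ with $\la p,u\ra=h_K(u)$. For $x\in K$, the inequality $\la x-p,u\ra\leq0$ gives $\|\pi u\|\la x-p,v\ra\leq4\gamma^3$. Thus
\begin{equation}\label{eq:almost}
\la x-p,v\ra\leq4\gamma^2\qquad\text{for all }x\in K.
\end{equation}
We group the pairs $(p,v)$ according to the point $z=\pi p+v$, a device which goes back to Dudley \cite{Dud}. By \eqref{eq:almost}, $z$ is within $4\gamma^2$ of the boundary of the convex body $\pi K+(B^d\cap e^\perp)$ of $e^\perp$. This boundary is the image of the sphere of radius $3$ in $e^\perp$ under the nearest point map, which is $1$-Lipschitz. So the directions $u\notin U_0$ split into $\ell\leq C\gamma^{2-d}$ groups, in each of which the points $z$ are within $10\gamma$ of one another.

Let $(p,v)$ and $(p',v')$ come from the same group. By \eqref{eq:almost}, $\la p-p',v-v'\ra\geq-8\gamma^2$. Therefore
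\[\|\pi(p-p')\|^2+\|v-v'\|^2=\|z-z'\|^2-2\la p-p',v-v'\ra\leq116\gamma^2.\]
Moreover, \eqref{eq:almost} gives $\la p-p',v'\ra\leq4\gamma^2$ and
\[\la p'-p,v'\ra=\la p'-p,v\ra+\la p'-p,v'-v\ra\leq C\gamma^2.\]
In the $i$-th group, fix one pair and replace it by a nearest pair $(p_i,v_i)$ from fixed $\gamma^2$-nets of the cylinder and of $\SSS\cap e^\perp$. The number of possible lists $(p_i,v_i)_{i\leq\ell}$ depends only on $\gamma$. Let $E_i$ be the plane spanned by $v_i$ and $e$, and let $K_i\subset K$ be the closed convex hull of the points $p$ of the group. The preceding estimates show that:
\begin{itemize}
\item $K_i\subset p_i+J_iB^d$, where $J_i$ has eigenvalue $C\gamma^2$ on $E_i$ and $C\gamma$ on $E_i^\perp$;
\item the directions of the group lie in $U_i=\{u\in\SSS:\mathrm{dist}(u,E_i)\leq C\gamma\}$.
\end{itemize}
With a larger constant, $\|J_iu\|\leq C\gamma^2$ on $U_i$.

By construction, $h_K(u)=\max\{h_{K_i}(u):0\leq i\leq\ell,\ u\in U_i\}$ for every $u\in\SSS$. It is thus enough to approximate each $h_{K_i}$ on $U_i$. By \eqref{eq:affine}, and since $1/\alpha=(d-1)/2$,
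\[\log n(\cK^w(B^d),\eps)\leq C_\gamma+C(\gamma/\eps)^{1/\alpha}+C\gamma^{2-d}(\gamma^2/\eps)^{1/\alpha}\leq C_\gamma+C\gamma^{1/2}\eps^{-1/\alpha}.\]
This is \eqref{eq:flat}. \qed

\subsection{Proof of Lemma \ref{Le:common}}
Among the half-spaces in question, let $S^+$ consist of those which contain $Q$, and let $S^-$ consist of the others. Each member of $S^-$ has $Q$ in the closure of its complement. For $G\in S^+\cup S^-$, choose distinct points $p\in P\cap\partial G$ and $q\in Q\cap\partial G$. Let $H$ be a hyperplane separating $P$ and $Q$.

If $G\in S^+$, the segment $[p,q]$ lies in $\partial G$ and in every member of $S^+$. It starts in $D$ and it meets $H$. So it contains a point $z_G$ of $(H\cap D)\cup\partial D$.

If $G\in S^-$, consider the ray $\{p+\sigma(p-q):\sigma\geq0\}$, which lies in $\partial G$. Every $(u,t)\in S^-$ satisfies $\la p,u\ra\leq t\leq\la q,u\ra$, so the ray lies in every member of $S^-$. It contains a point $z_G$ of $\partial D$.

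Split $S^+$ into at most $2d+1$ families, according to whether $z_G$ lies on $H$ or on one of the $2d$ facets of $D$. Split $S^-$ into at most $2d$ families in the same way. In each family, the convex hull of the points $z_G$ is a subset of $D$ of dimension at most $d-1$. It is contained in every member of the family and meets the boundary of each, so the family supports it. \qed

\subsection{Proof of Proposition \ref{Prop:pairsf}}

\paragraph{Encoding of a pair of cells}
This paragraph also serves for Proposition \ref{Prop:pairsPhi}. A pair $(P,Q)$ of distinct cells is determined by four families of half-spaces:
\begin{itemize}
\item the families $S^+$ and $S^-$ of the previous proof, whose union we call $S$;
\item the family $A$ of the other half-spaces of $P$;
\item the family $A'$ of the half-spaces of $Q$ whose boundaries are not in $\cF(P)$.
\end{itemize}
All their boundaries are distinct hyperplanes of $\eta$. By the Mecke equation, the expected number of pairs with a given property is at most
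\begin{equation}\label{eq:pairs}
\sum_{m_1,\dots,m_4\geq0}\frac{1}{m_1!\cdots m_4!}\int\mathbf{1}\{(P,Q)\text{ has the property}\}\,e^{-\Theta([P]\cup[Q])}\,\dd\tT^{m_1+\dots+m_4}.
\end{equation}
Here $m_1,\dots,m_4$ are the sizes of the four families, and the integral runs over the families which encode two polytopes with disjoint interiors.

Suppose that $P$ and $Q$ have centroids in $\W_\rho$ and diameters at most $L$, where $L\geq\sqrt d$. Let $x,y\in\ZZ^d$ be lattice points nearest to their centroids. Then $P\subset B_x:=B(x,2L)$ and $Q\subset B_y$. There are at most $C\rho$ choices for $x$, and $\|x-y\|\leq C\rho^{1/d}$. The families $A$, $S^+$ and $S^-$ support $P$, and $A'$ supports $Q$.

\paragraph{The private facets}
Now let $P,Q\in\cA_k$ and $L=C_0k$. Distinct cells have distinct centroids, so a $0$-linked pair has $j:=\#S\geq1$. We bound the exponential in \eqref{eq:pairs} by $1$. Merging $S^+$ and $S^-$ into $S$ costs a factor $2^j\leq2^k$.

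By \eqref{eq:q}, $\rho\leq C^kk^{\alpha k}$, so there are at most $C^kk^{\alpha k}$ choices for $x$. Given $x$ and $y$, Lemma \ref{Le:support} (i) with $i=d$ shows that each of $A$ and $A'$ contributes at most $C^kk^{-\alpha(k-j)}$.

\paragraph{The position of the second cell}
Put $\zeta=k^{-2\alpha}$. Consider sequences of normals of members of $S$ in which each term is at distance at least $\zeta$ from the linear span of the preceding ones. Let $i\in\{1,\dots,d\}$ be the maximal length of such a sequence, and let $E$ be the span of one of length $i$. By maximality, all the normals of $S$ are within $\zeta$ of $E$.

The point $y$ is within $2L$ of the $i$ corresponding hyperplanes. Their normals span a parallelepiped of $i$-dimensional volume at least $\zeta^i$. Given $x$ and $S$, the number of choices for $y$ is therefore at most
\begin{equation}\label{eq:ychoices}
C(L/\zeta)^i\rho^{(d-i)/d}\leq C^kk^{\alpha k(d-i)/d}=C^kk^{\alpha kb_i(1-1/d)}.
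\end{equation}
We integrate over $A$ and $A'$ first, then sum over $y$, then integrate over $S$, and finally sum over $x$.

\paragraph{Case 1. The common normals are close to a proper subspace: $i<d$}
Let $K=x+\pi_E(P-x)\in\cK_i(B_x)$, where $\pi_E$ is the orthogonal projection onto $E$. For a normal $u$ of $S$,
\[|h_P(u)-h_K(u)|\leq2L\zeta\leq2Lk^{-\alpha_i}.\]
By Lemma \ref{Le:support} (i), the family $S$ contributes at most $C^kk^{-\alpha_ij}$. Together with \eqref{eq:ychoices}, the total contribution of $(i,j)$ is at most $C^kk^{\alpha\xi}$, where
\[\xi=k-2(k-j)-(1+b_i)j+kb_i\Big(1-\frac1d\Big)=-(1-b_i)(k-j)-\frac{kb_i}{d}\leq-\frac{k}{d(d-1)}.\]

\paragraph{Case 2. The common normals span the space: $i=d$}
By \eqref{eq:ychoices}, there are at most $C^k$ choices for $y$. Apply Lemma \ref{Le:common} with $D=x+[-2L,2L]^d$. It splits $S$ into at most $4d+1$ families, each supporting a member of $\cK_{d-1}(B(x,2\sqrt dL))$. We apply Lemma \ref{Le:support} (i) to each of them and sum over their sizes. This shows that $S$ contributes at most $C^kk^{-\alpha_{d-1}j}$. The total contribution of $(d,j)$ is at most $C^kk^{\alpha\xi}$, where
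\[\xi=k-2(k-j)-(1+b_{d-1})j=-(k-j)-\frac{j}{d-1}\leq-\frac{k}{d-1}.\]
Summing over $i\leq d$ and $j\leq k$ completes the proof. \qed

\subsection{Proof of Proposition \ref{Prop:pairsPhi}}
We use the same encoding, with $P,Q\in\cA'_a$ and $L=C_0a$. By Proposition \ref{Prop:BCR} (iv), there is a constant $c_1>0$ such that, for large $a$,
\begin{equation}\label{eq:rho}
\rho\leq T\exp(a-c_1a^\kappa).
\end{equation}
By Lemma \ref{Le:support} (ii), each of the four families contributes at most $\exp(Ca^\kappa)=e^{o(a)}$ to \eqref{eq:pairs}, after summation over its size. Fix $\delta>0$ with $4\delta(2C_0)^\kappa\leq c_1/2$, and let $w$ be given by Lemma \ref{Le:support} (iii).

\paragraph{Two large cells which are met by nearly the same hyperplanes are flat}
We claim that there is a constant $\beta\in(0,1/2]$ with the following property. Almost surely, if $P,Q\in\cA'_a$ are distinct cells and $\Theta([P]\cup[Q])<(1+\beta)a$, then each of them has width at most $wL$ in some direction.

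Such a pair satisfies $\Theta([P]\cap[Q])\geq a/2$. By \eqref{eq:both}, and since $\chi(t)\to0$, we get $\diam(P\cup Q)\leq C_1L$ for a constant $C_1$. Some hyperplane of $\eta$ separates the two cells, say $P\subset\{\la\cdot,u\ra\leq t\}$ and $Q\subset\{\la\cdot,u\ra\geq t\}$. Almost surely, $u$ belongs to the support of $\varphi$.

Suppose that $P$ has width larger than $wL$ in the direction $u$. Let $p$ and $p'$ minimize and maximize $\la\cdot,u\ra$ on $P$. Then $\la z-p,u\ra>wL$ for all $z\in Q\cup\{p'\}$. If $u'\in\SSS$ and $\|u'-u\|\leq w/(2C_1)$, it follows that $\la z-p,u'\ra>wL/2$ for these $z$. So the hyperplanes
\[\{z:\la z-p,u'\ra=t'\},\qquad 0<t'<wL/2,\]
meet $P$ and miss $Q$. By compactness, the caps of radius $w/(2C_1)$ centred in the support of $\varphi$ have $\varphi$-measure at least some $c_w>0$. Therefore
\[\frac{c_wwL}{4}\leq\Theta([P]\setminus[Q])=\Theta([P]\cup[Q])-\Phi(Q)<\beta a.\]
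This is impossible if $\beta\leq c_wwC_0/4$. The same argument applies to $Q$, and the claim follows.

\paragraph{Case 1. The centroids are more than $L^2$ apart}
A linked pair then has $S\neq\varnothing$. Given $x$ and $S$, the point $y$ is within $2L$ of a fixed hyperplane, which leaves at most $CL\rho^{1-1/d}$ choices. By \eqref{eq:both}, $\Theta([P]\cup[Q])\geq2a-o(a)$. Using \eqref{eq:rho}, the contribution of these pairs is at most
\[\rho^{2-1/d}e^{-2a+o(a)}\leq e^{-a/d+o(a)}.\]

\paragraph{Case 2. The centroids are at most $L^2$ apart}
There are at most $C\rho L^{2d}$ choices for $(x,y)$. The pairs with $\Theta([P]\cup[Q])\geq(1+\beta)a$ contribute at most
\[\rho\, e^{-(1+\beta)a+o(a)}\leq e^{-\beta a+o(a)}.\]
For the other pairs, the claim gives $P\in\cK^w(B_x)$ and $Q\in\cK^w(B_y)$. We apply Lemma \ref{Le:support} (iii) to the four families, and we use $\Theta([P]\cup[Q])\geq a$. By \eqref{eq:rho} and the choice of $\delta$, these pairs contribute at most
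\[C\rho L^{2d}e^{-a}\,C_\delta^4\exp\big(4\delta(2L)^\kappa\big)\leq Ca^{2d}\exp(-c_1a^\kappa/2).\]
All three bounds tend to $0$. \qed

\subsection{Proof of Proposition \ref{Prop:stein}}
We use the Chen-Stein method with a Palm coupling. A coupling of this kind is also the basis of \cite{Otto}.

Let $\cC=\{P\in\cA:\cen(P)\in\W_\rho\}$ and $N=N(\cA,\rho)$, so that $\Lambda(\cC)=\tau$. For $P\in\cC$, let $N^P$ be the number of cells of $\eta^P$ which belong to $\cC\setminus\{P\}$. By \eqref{eq:palm}, for every bounded function $g$,
\[\EE\big[\tau g(N+1)-Ng(N)\big]=\int_\cC\EE\big[g(N+1)-g(N^P+1)\big]\,\Lambda(\dd P).\]
The solutions of the Stein equation for $\Po(\tau)$ with indicator test functions are bounded and have increments at most $1$ in absolute value \cite[Lemma 1.1.1]{BHJ}. Hence
\begin{equation}\label{eq:stein}
d_{TV}(N,\Po(\tau))\leq\int_\cC\EE|N-N^P|\,\Lambda(\dd P).
\end{equation}
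We bound $|N-N^P|$ by the number of cells of $\cC\setminus\{P\}$ which are lost or gained when $\eta$ is replaced by $\eta^P$. A member of $\cC$ which meets a hyperplane $H$ has its centroid within $L$ of $H$. So \eqref{eq:typical} gives, for every $H$,
\begin{equation}\label{eq:slab}
\Lambda\{Q\in\cC:Q\cap H\neq\varnothing\}\leq C\tau L\rho^{-1/d}.
\end{equation}

\paragraph{Lost cells}
If $Q$ is a cell of $\eta$ but not of $\eta^P$, then a hyperplane of $\cF(P)$ meets $Q$, or a hyperplane of $\cF(Q)$ meets $P$. The two alternatives are symmetric under $\Lambda\otimes\Lambda$, and each polytope has at most $L$ facets. By \eqref{eq:slab}, the lost cells contribute at most $C\tau^2L^2\rho^{-1/d}$ to \eqref{eq:stein}.

\paragraph{Gained cells}
By \eqref{eq:palm}, the cells $Q\neq P$ of $\eta^P$ which belong to $\cC$ and are $r$-linked to $P$ contribute at most $\Pi(\cA,\rho,r)$.

Any other gained cell $Q$ has all its facet hyperplanes in $\eta\setminus[P]$. It is cut by no hyperplane of $\eta\setminus[P]$, and by at least one of $\eta\cap[P]$. These two processes are independent. Put $\theta=\Theta([P]\cap[Q])$, which is at most $b$. By the Mecke equation, the expected number of such cells is at most
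\[\int e^{-\Phi(Q)+\theta}(1-e^{-\theta})\,\mu(\dd Q)=\int(e^\theta-1)\,\Lambda(\dd Q)\leq e^b\int_\cC\Theta([P]\cap[Q])\,\Lambda(\dd Q).\]
The first two integrals run over the $Q\in\cC$ which are not $r$-linked to $P$. By Fubini's theorem and \eqref{eq:slab}, the last integral is at most $\Phi(P)\,C\tau L\rho^{-1/d}$, and $\Phi(P)\leq L$. Integrating over $P\in\cC$ gives $C\tau^2e^bL^2\rho^{-1/d}$, which completes the proof. \qed

\end{document}
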